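\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\ve{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{Minimal time, critical time and cost of boundary control\\
for degenerate wave equations with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all the times in which the degenerate wave equation
$u_{tt}=a(x)u_{xx}+b(x)u_x$ is null controllable from the regular endpoint,
for general weakly or strongly degenerate $a$ and with no smallness condition
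on the drift. The threshold is $T_*=2\int_0^1a^{-1/2}dx$, and controllability
in time $T_*$ holds if and only if the coefficients satisfy an explicit
condition of Muckenhoupt type. We also determine the cost of control as
$T\downarrow T_*$, up to multiplicative constants.
\end{abstract}

\section{Introduction}

The small vibrations of an inhomogeneous string obey an equation of the form
$u_{tt}=au_{xx}+bu_x$, in which $\sqrt a$ is the local speed of the waves and
$b$ accounts for the variation of the tension. When the mass density is
unbounded near one end, the speed vanishes there. If that end is kept fixed
and the other one is moved, the displacement solves
\begin{equation}\label{wave}
\begin{cases}
u_{tt}-a(x)u_{xx}-b(x)u_x=0, & (t,x)\in(0,T)\times(0,1),\\
u(t,0)=0,\quad u(t,1)=f(t), & t\in(0,T),\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in(0,1).
\end{cases}
\end{equation}
We ask for which $T$ every initial state can be brought to rest by a control
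$f\in L^2(0,T)$. The coefficients usually considered are the following.

\begin{definition}
Let $a\in C^0[0,1]\cap C^1(0,1]$ be positive on $(0,1]$, with $a(0)=0$, and
put $K=\sup_{(0,1]}x|a'|/a$. One calls $a$ \emph{weakly degenerate} (WD) if
$K<1$, and \emph{strongly degenerate} (SD) if $a\in C^1[0,1]$ and $1\le K<2$.
\end{definition}

Boutaayamou, Fragnelli and Mugnai \cite{BFM} proved that \eqref{wave} is null
controllable when $a$ is (WD) or (SD), $b/a\in L^1(0,1)$, and
\begin{equation}\label{old}
K<2-2M,\qquad
T>T_0:=\frac{8}{2-K-2M}
\max\Big\{1,\frac1{a(1)},\frac{K\max\eta}{a(1)\min\eta}\Big\}.
\end{equation}
Here $\eta(x)=\exp\int_{1/2}^xb/a$, while $M=\|b\|_\infty/a(1)$ if $K\le1$
and $M=\|xb/a\|_\infty$ if $K>1$. Thus the drift has to be small and the time
large. Their multiplier approach, which follows the one of \cite{ACL} for the
divergence form, was later extended to singular potentials in \cite{FMS} and
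to non-autonomous equations in \cite{AFI}.

Sharp times are known for pure powers, where the eigenfunctions are Bessel
functions. For $u_{tt}=(x^Ku_x)_x$ the threshold is $4/(2-K)$, see
\cite{Gu,ZG}, and the same time works in the presence of a Hardy potential
\cite{AMS}. In \cite{HKT} this threshold is obtained for $u_{tt}=x^Ku_{xx}$,
observed at the degenerate end. The threshold time itself is more delicate.
It was analysed for the radial vibrations of a circular membrane in
\cite{AI2} and, through extensions of Kadec's theorem, for a bilinear problem
with coefficient $x^K$ in \cite{CMU}. These two papers also rely on Bessel
functions. A general (WD) or (SD) coefficient need not be comparable to any
power, since $xa'/a$ may oscillate at all scales.

In this paper we settle the question for a class of coefficients that
contains every pair with $a$ (WD) or (SD) and $b/a\in L^1(0,1)$. For such a
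pair, put $\tau(x)=\int_0^xa^{-1/2}$ and $T_*=2\tau(1)$. Our main result,
Theorem \ref{main}, gives the following.
\begin{itemize}
\item Problem \eqref{wave} is null controllable for every $T>T_*$ and for no
$T<T_*$, whatever the size of the drift. When \eqref{old} applies,
$T_*\le T_0/2$.
\item It is null controllable in time $T_*$ if and only if, for some integer
$m\ge0$,
\[
\sup_{0<x\le1}\ \frac1{\tau(x)^2}\int_0^x\frac{\tau^{2m}}a\,dy
\int_0^x\frac{dy}{\tau^{2m}}<\infty .
\]
This always holds if $a$ is (WD). For $a=x^K$ it fails exactly when
$K=1,\frac32,\frac53,\frac74,\dots$
\item As $T\downarrow T_*$, the cost of observability is comparable to a
discrete Poincar\'e constant computed from $a$. For the exceptional powers
above it is of order $\log^2(T-T_*)$.
\end{itemize}
The theorem also allows non-integrable ratios $b/a$ of size $1/x$, and it
extends to the potentials of \cite{FMS} (Corollary \ref{potential}). We are
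not aware of an earlier determination of the minimal time for this class, nor
of a criterion for the critical time or a two-sided estimate of the cost.

The reduction to families of exponentials is classical, see \cite{AI1}. At
the critical time we use Pavlov's description of exponential Riesz bases
\cite{Pa} in the form due to Lyubarskii and Seip \cite{LS}, whose use of
weighted Hilbert transforms we also follow in estimating the cost. The main
task is to translate Pavlov's condition into a condition on $a$ and $b$
without asymptotic formulas for the eigenfunctions. We do so by combining two
estimates. The first is pointwise in the frequency and is a stationary form
of the multiplier identities of \cite{ACL,BFM}. The second says that few
frequencies are amplified, and comes from an integration by parts in Pr\"ufer
variables of the kind used for slowly decaying potentials, see \cite{KLS}.
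Conditions of Muckenhoupt type on a string appear, for a different problem,
in \cite{Be}. The exceptional powers are analogous to the even dimensions, in
which exterior energy bounds for radial waves fail \cite{CKS}.

Section \ref{s2} contains the assumptions and the functional setting. In
Section \ref{s3} we prove the energy estimates, characterize observability
and estimate its cost. Section \ref{s4} draws the consequences for
\eqref{wave}.

\medskip
\noindent Notation: $C$ and $c$ are positive constants that depend only on the
coefficients, unless stated otherwise; $X\asymp Y$ means $cY\le X\le CY$;
$\langle v\rangle_I$ is the mean of $v$ over $I$; $\mathcal M$ is the
Hardy--Littlewood maximal operator; $PW_\ell$ is the space of entire functions
of exponential type at most $\ell$ that belong to $L^2(\R)$. A weight $v$ is
in $A_2$ if $\langle v\rangle_I\langle1/v\rangle_I$ is bounded over all
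intervals $I\subset\R$. Solutions are complex valued; the real case follows by
taking real parts.

\section{Well posedness and eigenfunctions of the homogeneous problem}
\label{s2}

The following assumption is in force throughout the paper.

\begin{hypothesis}\label{H}
The function $a\in W^{1,1}_{\rm loc}(0,1]$ is positive and
$b\in L^1_{\rm loc}(0,1]$ is real. There are constants $\kappa_0>0$,
$\kappa_1<1$, $\kappa_2<2-\kappa_1$ and a function $0\le g\in L^1(0,1)$ such
that, a.e. in $(0,1)$,
\[
-\frac{\kappa_0}x-g\le\frac ba\le\frac{\kappa_1}x+g,\qquad
-\frac{\kappa_0}x-g\le\frac{a'-b}a\le\frac{\kappa_2}x+g .
\]
\end{hypothesis}

\begin{remark}\label{examples}
If $a$ is (WD) or (SD) and $b/a\in L^1(0,1)$, take $\kappa_1=0$,
$\kappa_2=K$, $g=|b|/a$. If $a$ is (WD) and $b=a'$, so that the equation is
in divergence form, take $\kappa_1=K$, $\kappa_2=0$, $g=0$.
\end{remark}

As in \cite{BFM}, let $\eta(x)=\exp\int_{1/2}^xb/a$ and $\sigma=a/\eta$, so
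that $ay''+by'=\sigma(\eta y')'$. We also set
\[
\tau(x)=\int_0^x\frac{dy}{\sqrt a},\qquad h(x)=\int_0^x\frac{dy}\eta,\qquad
w=\frac\eta{\sqrt a},\qquad T_*=2\tau(1).
\]
The two quotients in Hypothesis \ref{H} are $\eta'/\eta$ and
$\sigma'/\sigma$. Hence, for $y\le x$, we have
$\eta(x)\le C(x/y)^{\kappa_1}\eta(y)$ and
$a(x)\le C(x/y)^{\kappa_1+\kappa_2}a(y)$, and $\eta$ and $a$ vary by bounded
factors on $[x/2,x]$. Therefore $\tau$ and $h$ are finite, and
\begin{equation}\label{basic}
\tau\asymp\frac x{\sqrt a},\qquad h\asymp\frac x\eta\asymp\frac\tau w,\qquad
\frac h\sigma\asymp\frac xa\asymp(\tau^2)' .
\end{equation}

Our results involve the conditions
\begin{equation}\label{Mm}
\sup_{0<x\le1}\ \frac1{\tau(x)^2}\int_0^x\frac{\tau^{2m}}\sigma\,dy
\int_0^x\frac{dy}{\tau^{2m}\eta}<\infty,\tag{$M_m$}
\end{equation}
where $m\ge0$ is an integer, and the numbers
\[
\mu_k=\int_{\{2^{-k-1}<\tau/\tau(1)<2^{-k}\}}\frac{dx}\eta,\qquad k\ge0 .
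\]
A change of the unit of time multiplies $a$ and $b$ by the same constant, and
affects neither Hypothesis \ref{H}, nor \eqref{Mm}, nor $\mu_k$. \emph{In
Sections \ref{s2} and \ref{s3} we therefore assume $\tau(1)=1$, that is,
$T_*=2$.}

Consider the Hilbert spaces $H=L^2((0,1),dx/\sigma)$ and
\[
V=\Big\{u\in W^{1,1}(0,1):\ u(0)=u(1)=0,\
\|u\|_V^2:=\int_0^1\eta|u'|^2dx<\infty\Big\},
\]
and let $V'$ be the dual of $V$ with pivot $H$. Under the assumptions of
\cite{BFM}, these are the spaces $L^2_{1/\sigma}$, $H^1_{1/\sigma}$ and
$H^{-1}_{1/\sigma}$ used there. We have $|u|^2\le h\|u\|_V^2$ and
$h/\sigma\in L^1(0,1)$, so the dense embedding $V\subset H$ is compact by
dominated convergence. The form $\|\cdot\|_V^2$ thus defines a positive
self-adjoint operator $-A$ with compact resolvent, where
$Au=\sigma(\eta u')'$. By the spectral theorem, for data
$(y(0),y_t(0))\in V\times H$ the problem
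\begin{equation}\label{adj}
y_{tt}-ay_{xx}-by_x=0,\qquad y(t,0)=y(t,1)=0,
\end{equation}
has a unique mild solution $y\in C(\R;V)\cap C^1(\R;H)$. Its energy
$E_y=\frac12(\|y\|_V^2+\|y_t\|_H^2)$ does not depend on $t$.

\begin{lemma}\label{regular}
For $z\in\C$ the equation $-\sigma(\eta\phi')'=z^2\phi$ has a solution
$\phi(x,z)$, entire and even in $z$ and real for real $z$, such that
$P:=\eta\phi'$ and $\phi$ satisfy
\begin{equation}\label{volterra}
|P-1|\le e^{C|z|^2\tau^2}-1,\qquad |\phi|\le h\,e^{C|z|^2\tau^2}.
\end{equation}
The number $z^2$ is an eigenvalue of $-A$ if and only if
$F(z):=\phi(1,z)$ vanishes, and then $\phi(\cdot,z)$ spans the eigenspace.
\end{lemma}

\begin{proof}
Let $P_0=1$ and $P_{n+1}(x)=\int_0^x\sigma(y)^{-1}\big(\int_0^yP_n/\eta\big)dy$.
By \eqref{basic} and induction, $0\le P_n\le(C\tau^2)^n/n!$. Then
$P=\sum_n(-z^2)^nP_n$ and $\phi=\int_0^xP/\eta$ give the required solution.
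If $F(z)=0$, then $\phi\in V$ because $P$ is bounded, and an integration by
parts shows that $\phi$ is an eigenfunction.

Conversely, let $u$ be an eigenfunction with eigenvalue $z^2$. Since
$\int_0^1h'/h^2=\infty$ and $u\in V$, we have $\liminf_{x\to0}h\eta|u'|=0$.
So the constant Wronskian $uP-\phi\eta u'$ is zero, and $u$ is a multiple of
$\phi$.
\end{proof}

Thus the zero set of $F$ is $\Lambda=\{\pm\lambda_n:n\ge1\}$, where
$0<\lambda_1^2<\lambda_2^2<\cdots$ are the eigenvalues of $-A$. We denote by
$e_n$ the real eigenfunctions, normalized in $H$.

\section{Energy estimates and observability from the boundary}\label{s3}

We now take the travel time $s=\tau(x)\in(0,1]$ as the independent variable,
and regard $x,w,h,\phi,P$ as functions of $s$. Note that $ds/w=dx/\eta$ and
$w\,ds=dx/\sigma$. The vector
\[
Y(s,z)=(p,q):=\big(P/\sqrt w,\ z\sqrt w\,\phi\big)
\]
solves the system
\begin{equation}\label{dirac}
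p_s=-\beta p-zq,\qquad q_s=zp+\beta q,\qquad
\beta:=\frac{w_s}{2w}=\frac{\sqrt a}4\Big(\frac{\eta'}\eta-\frac{\sigma'}\sigma\Big).
\end{equation}
The function $\tilde g=\sqrt a\,g$ is integrable with respect to $ds$, and
\eqref{basic} gives
\begin{equation}\label{beta}
|\beta|\le\frac Cs+\tilde g,\qquad
\int_s^r|\beta|\le C\Big(1+\log\frac rs\Big)\quad(0<s\le r\le1).
\end{equation}
In particular $w$ varies by a bounded factor on $[s/2,s]$. Hence
\begin{equation}\label{muw}
\mu_k\asymp2^{-k}/w(2^{-k})\asymp h(2^{-k}),\qquad\mu_{k+1}\asymp\mu_k .
\end{equation}
As $h$ is increasing, we can fix an integer $J\ge1$ such that
\begin{equation}\label{mu}
c\mu_k\le\mu_l\le C\,2^{(2J-1)(k-l)}\mu_k\qquad(0\le l\le k).
\end{equation}

By \eqref{basic} and \eqref{volterra}, there is $c_0\in(0,1)$ such that
$|\sqrt w\,Y-(1,0)|\le\frac12$ when $|z|s\le2c_0$. With Cauchy's estimate,
this yields
\begin{equation}\label{small}
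|Y|^2\asymp1/w,\qquad|\partial_zY|\le Cs|Y|\qquad\text{if }|z|s\le c_0 .
\end{equation}
For real $z=\lambda$ we write $Y=\sqrt G\,(\cos\theta,\sin\theta)$, with
$\theta(s,\lambda)$ continuous and $\theta(s,0)=0$. The function $G$, which
is even in $\lambda$, is the energy density at frequency $\lambda$. From
\eqref{dirac},
\begin{equation}\label{prufer}
\theta_s=\lambda+\beta\sin2\theta,\qquad(\log G)_s=-2\beta\cos2\theta .
\end{equation}

\subsection{Estimates at a fixed frequency}

For real $z=\lambda$, let $U(r,s)$ be the matrix that maps the value at $s$
of a solution of \eqref{dirac} to its value at $r$.

\begin{lemma}\label{transfer}
There is $\ve\in(0,1)$ such that
\[
\|U(r,s)^{\pm1}\|^2\le C(r/s)^{1-\ve}\qquad
\text{whenever }c_0/|\lambda|\le s\le r\le1 .
\]
\end{lemma}

\begin{proof}
Let $Z=(p,q)$ be any nonzero real solution of \eqref{dirac}. Put
$\ell=x/\sqrt a\asymp s$, $\vartheta=(\kappa_1-\kappa_2)/2$ and
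$Q=\ell|Z|^2+\vartheta pq/\lambda$. We have $\ell_s=1-xa'/(2a)$,
$(|Z|^2)_s=2\beta(q^2-p^2)$ and $(pq)_s=\lambda(p^2-q^2)$. Hence
\[
Q_s=\Big(1-\frac{x\eta'}\eta+\vartheta\Big)p^2
+\Big(1-\frac{x\sigma'}\sigma-\vartheta\Big)q^2
\ge\Big(1-\frac{\kappa_1+\kappa_2}2-xg\Big)|Z|^2 .
\]
Fix $R\ge1$ so large that $\frac12\ell|Z|^2\le Q\le\frac32\ell|Z|^2$ when
$|\lambda|s\ge R$. In this region $Q_s/Q\ge\ve/s-2\tilde g$ for some
$\ve\in(0,1)$. Integrating, we get $r|Z(r)|^2\ge c(r/s)^\ve s|Z(s)|^2$.

In the region $c_0\le|\lambda|s\le R$, the norm $|Z|$ varies by a bounded
factor because of \eqref{beta}. So the last inequality holds in the whole
stated range, and it is the bound for $U^{-1}$. Finally, $U$ is a $2\times2$
matrix of determinant $1$, so $\|U\|=\|U^{-1}\|$.
\end{proof}

\begin{lemma}\label{phase}
For all $r\in(0,1]$ and $\lambda\in\R$,
\[
\int_0^rG(s,\lambda)\,ds\asymp rG(r,\lambda),\qquad
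|\partial_\lambda\log G(r,\lambda)|\le Cr,\qquad
\partial_\lambda\theta(r,\lambda)\asymp r .
\]
\end{lemma}

\begin{proof}
If $|\lambda|r\le c_0$, the first two estimates follow from \eqref{small} and
$\int_0^rds/w=h(r)\asymp r/w(r)$. Otherwise let $s_0=c_0/|\lambda|<r$. By the
previous case and Lemma \ref{transfer},
\[
\int_0^rG\le Cs_0G(s_0)+CG(r)\int_{s_0}^r(r/s)^{1-\ve}ds\le CrG(r).
\]
The opposite inequality holds because $G\asymp G(r)$ on $[r/2,r]$. Next, put
$Y^\perp=(-q,p)$. Variation of constants gives
\[
\partial_\lambda Y(r)=U(r,s_0)\,\partial_\lambda Y(s_0)
+\int_{s_0}^rU(r,s)Y^\perp(s)\,ds .
\]
Since $Y(s)=U(r,s)^{-1}Y(r)$, Lemma \ref{transfer} and \eqref{small} imply
\[
|\partial_\lambda Y(r)|\le C|Y(r)|\Big(s_0(r/s_0)^{1-\ve}
+\int_{s_0}^r(r/s)^{1-\ve}ds\Big)\le Cr|Y(r)|,
\]
which proves the second estimate.

Finally, $G\,\partial_\lambda\theta=p\,\partial_\lambda q-q\,\partial_\lambda p$.
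By \eqref{dirac} the $s$-derivative of this expression is $G$, and by
\eqref{small} the expression is $O(s/w)=o(1)$ as $s\to0$. Thus
$\partial_\lambda\theta(r)=G(r)^{-1}\int_0^rG\asymp r$.
\end{proof}

For $\xi\in\R$ let
\[
\rho(\xi)=\frac{G(1,\xi)}{1+\xi^2},\qquad D(\xi)=\dist(\xi,\Lambda).
\]
There is an integer $N$ such that
\begin{equation}\label{rho}
\rho(\xi)\asymp\rho(\xi')\ \text{ if }|\xi-\xi'|\le1,\qquad
\rho(\xi)^{\pm1}\le C(1+|\xi|)^{2N}.
\end{equation}
The first property comes from Lemma \ref{phase}. The second follows from
\eqref{small} at $s=c_0/|\xi|$, since $|(\log G)_s|$ and $|(\log w)_s|$ are at
most $2|\beta|$ and \eqref{beta} holds.

\begin{proposition}\label{spectrum}
\begin{enumerate}
\item The set $\Lambda$ is separated and $D$ is bounded. Every interval of
length $R\ge2$ contains $R/\pi+O(\log R)$ points of $\Lambda$, uniformly in
its position.
\item $|F|^2\asymp\rho D^2$ on $\R$, and $|F'|^2\asymp\rho$ on $\Lambda$.
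\item $F(z)=F(0)\prod_n(1-z^2/\lambda_n^2)$ has exponential type $1$, and
$\log|F(iy)|\sim|y|$ as $|y|\to\infty$.
\item $|e_n'(1)|\asymp\lambda_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Theta=\theta(1,\cdot)$. Then $\Theta'\asymp1$ and
\[
\sqrt{w(1)}\,\xi F(\xi)=\sqrt{G(1,\xi)}\,\sin\Theta(\xi).
\]
Hence $\Lambda\cup\{0\}=\Theta^{-1}(\pi\mathbb Z)$ is separated and has
bounded gaps, and $|\sin\Theta(\xi)|\asymp\dist(\xi,\Lambda\cup\{0\})$. This
gives item 2. With $r=1/R$, equations \eqref{prufer} and \eqref{beta} give
$\Theta(\xi)=\theta(r,\xi)+\xi(1-r)+O(\log R)$, while
$|\theta(r,\xi+R)-\theta(r,\xi)|\le C$ by Lemma \ref{phase}. So
$\Theta(\xi+R)-\Theta(\xi)=R+O(\log R)$, which completes item 1.

For complex $z$ we have $\partial_s|Y|\le(|\im z|+|\beta|)|Y|$. Integrating
from $s=c_0/|z|$, we find $|F(z)|\le C(1+|z|)^Ce^{|\im z|}$. As $F$ is even
with simple zeros, the product formula is Hadamard's theorem. The behaviour
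of $F(iy)$ follows from it and from $\lambda_n\sim\pi n$. This proves item 3.

For $\lambda=\lambda_n$, Lemma \ref{phase} gives
\[
2\lambda_n^2\|\phi\|_H^2=\|\phi\|_V^2+\lambda_n^2\|\phi\|_H^2
=\int_0^1G\,ds\asymp G(1,\lambda_n)=\frac{P(1)^2}{w(1)},
\]
which is item 4.
\end{proof}

\subsection{Estimates on average over the frequencies}

The weight $\rho$ need not be comparable to a function that is constant on
dyadic intervals. The next lemma will show that its averages, and those of
$1/\rho$, behave as if it were.

\begin{lemma}\label{rare}
There is $C$ such that, for all $s\in(0,1)$, the set
\[
\big\{\lambda\in\R:\ |\log G(1,\lambda)-\log G(s,\lambda)|>C\big\}
\]
has measure at most $C/s$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_0+\beta_1$ with real $\beta_0,\beta_1$ such that
$|\beta_0(r)|\le C/r$ and $\beta_1\in L^1(0,1)$. Put
$\Xi(r,\lambda)=\int_r^1\beta_0(t)e^{2i\lambda t}dt$. By Plancherel's theorem,
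$\|\Xi(r,\cdot)\|_{L^2(\R)}\le Cr^{-1/2}$. Since
$|\partial_r(\theta-\lambda r)|\le|\beta|$, an integration by parts gives
\[
\Big|\int_s^1\beta_0e^{2i\theta}dr\Big|
=\Big|\int_s^1\partial_r\Xi\;e^{2i(\theta-\lambda r)}dr\Big|
\le|\Xi(s,\lambda)|+2\int_s^1|\Xi(r,\lambda)|\,|\beta(r)|\,dr .
\]
By Minkowski's inequality and \eqref{beta}, the right-hand side has norm at
most $Cs^{-1/2}$ in $L^2(\R,d\lambda)$. It is therefore at most $1$ outside a
set of measure $C/s$. Outside that set, \eqref{prufer} gives
$|\log G(1,\lambda)-\log G(s,\lambda)|\le2+2\|\beta_1\|_{L^1}$.
\end{proof}

Let $B_0=(-2,2)$ and $B_k=\{2^k\le|\xi|<2^{k+1}\}$ for $k\ge1$. Put
$\rho_k=2^{-k}\mu_k$.

\begin{proposition}\label{averages}
If an interval $I$ satisfies $|I|\le\max\{1,\dist(I,0)\}$, then
$\langle\rho\rangle_I\langle1/\rho\rangle_I\le C$. Moreover
\begin{equation}\label{blocks}
\langle\rho\rangle_{B_k}\asymp\rho_k,\qquad
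\langle1/\rho\rangle_{B_k}\asymp1/\rho_k\qquad(k\ge0).
\end{equation}
\end{proposition}

\begin{proof}
The case $|I|\le1$ follows from \eqref{rho}. Let $1<|I|\le\dist(I,0)$, put
$r=1/|I|$, and let $X(\lambda)$ be the larger of
$G(1,\lambda)/G(r,\lambda)$ and its reciprocal. Note that $|\lambda|r\ge1$ on
$I$. Given $t\ge1$, set $s=\min\{tr,1\}$. We apply Lemma \ref{transfer} on
$[r,s]$ and, if $s<1$, Lemma \ref{rare} on $[s,1]$. This gives
\[
\big|\{\lambda\in I:\ X(\lambda)>Ct^{1-\ve}\}\big|\le C|I|/t .
\]
Since $1/(1-\ve)>1$, integration of the distribution function yields
$\langle X\rangle_I\le C$. By Lemma \ref{phase},
$G(r,\lambda)\asymp G(r,\lambda_0)$ for $\lambda,\lambda_0\in I$. Hence
\[
\langle G(1,\cdot)^{\pm1}\rangle_I\le C\,G(r,\lambda_0)^{\pm1},
\]
and the opposite inequalities follow by Cauchy--Schwarz. As $1+\xi^2$ varies
by a bounded factor on $I$, the first assertion is proved.

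For $k\ge1$ take $I=[2^k,2^{k+1}]$ and $\lambda_0=2^k$. By \eqref{beta},
\eqref{small} and \eqref{muw},
\[
G(2^{-k},2^k)\asymp G(c_02^{-k},2^k)\asymp1/w(2^{-k})\asymp2^k\mu_k .
\]
This gives \eqref{blocks}, the case $k=0$ being trivial.
\end{proof}

We call a positive sequence $(\omega_k)_{k\ge0}$ \emph{moderate} if there are
$\alpha<1$ and $C$ such that $\omega_k\le C2^{\alpha|k-l|}\omega_l$ for all
$k,l$. In the next lemma the constants may depend on the sequence.

\begin{lemma}\label{A2}
Let $\omega_k>0$ satisfy $\omega_{k+1}\asymp\omega_k$, and let
$v=\omega_k\rho/\rho_k$ on $B_k$. The following are equivalent:
\begin{enumerate}
\item[(a)] $v\in A_2$;
\item[(b)] $(\omega_k)$ is moderate;
\item[(c)] $\sup_n4^n\big(\sum_{k\ge n}2^{-k}\omega_k\big)
\big(\sum_{k\ge n}2^{-k}\omega_k^{-1}\big)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
An interval as in Proposition \ref{averages} meets at most three consecutive
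blocks, so $v$ satisfies the $A_2$ bound on it. Any other interval lies in an
interval $(-2^{n+1},2^{n+1})$ of comparable length. By \eqref{blocks}, (a) is
therefore equivalent to
\begin{equation}\label{heads}
\sup_n4^{-n}\Sigma_n^+\Sigma_n^-<\infty,\qquad
\Sigma_n^\pm:=\sum_{k\le n}2^k\omega_k^{\pm1}.
\end{equation}
Summing geometric series, we see that (b) implies \eqref{heads} and (c).

Assume \eqref{heads}. Keeping only the last term in one of the factors, we get
$\Sigma_n^\pm\le C2^n\omega_n^{\pm1}=C(\Sigma_n^\pm-\Sigma_{n-1}^\pm)$. So
$\Sigma_{n-1}^\pm\le(1-1/C)\Sigma_n^\pm$, and for $k\le n$
\[
2^k\omega_k^{\pm1}\le\Sigma_k^\pm\le C(1-1/C)^{n-k}\,2^n\omega_n^{\pm1}.
\]
This is (b). The same argument, applied to the tails in (c), gives
$2^{-k}\omega_k^{\pm1}\le C(1-1/C)^{k-n}2^{-n}\omega_n^{\pm1}$ for $k\ge n$,
which is again (b).
\end{proof}

\begin{corollary}\label{weights}
The weight $v_0$, equal to $\rho/\rho_k$ on $B_k$, is in $A_2$, while $\rho$
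is not. For an integer $m\ge0$,
\[
(1+|\xi|)^{2m+2}\rho\in A_2
\iff\big(2^{(2m+1)k}\mu_k\big)\text{ is moderate}
\iff\eqref{Mm}\text{ holds}.
\]
\end{corollary}

\begin{proof}
The sequence $\omega_k=1$ is moderate, and $\omega_k=\rho_k=O(2^{-k})$ is
not. For $\omega_k=2^{(2m+1)k}\mu_k$ we have $v\asymp(1+|\xi|)^{2m+2}\rho$. By
\eqref{muw}, the integrals of $s^{-2m}/w$ and of $s^{2m}w$ over
$(2^{-k-1},2^{-k})$ are comparable to $2^{-k}\omega_k$ and to
$2^{-k}/\omega_k$, respectively. So (c) is equivalent to \eqref{Mm}.
\end{proof}

\subsection{Observability and lack of observability}

Put $e_{\pm\lambda_n}:=e_n$. The mild solutions of \eqref{adj} are the series
\[
y=\sum_{\lambda\in\Lambda}\frac{y_\lambda}{|\lambda|}e^{i\lambda t}e_\lambda,
\qquad\text{with}\quad E_y=\sum_{\lambda\in\Lambda}|y_\lambda|^2<\infty .
\]
For finite sums, Proposition \ref{spectrum}.4 gives
\begin{equation}\label{trace}
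y_x(t,1)=\sum_{\lambda\in\Lambda}\alpha_\lambda e^{i\lambda t},\qquad
\alpha_\lambda=\frac{e_\lambda'(1)}{|\lambda|}\,y_\lambda,\qquad
\sum_{\lambda\in\Lambda}|\alpha_\lambda|^2\asymp E_y .
\end{equation}
Since $\Lambda$ is separated, Ingham's direct inequality gives
$\int_0^T|y_x(t,1)|^2dt\le C(1+T)E_y$. The trace and \eqref{trace} thus extend
by continuity to all mild solutions.

\begin{definition}
The \emph{cost of observability} $c_T\in(0,\infty]$ is the least constant
such that $E_y\le c_T\int_0^T|y_x(t,1)|^2dt$ for all mild solutions. Problem
\eqref{adj} is \emph{observable in time $T$} if $c_T<\infty$.
\end{definition}

For $\Gamma\subset\R$ write
$\mathcal E(\Gamma)=\{e^{i\gamma t}\}_{\gamma\in\Gamma}$. By \eqref{trace} and
a translation in time, observability means that $\mathcal E(\Lambda)$ is a
Riesz sequence in $L^2(-T/2,T/2)$. We use two known theorems on a separated
set $\Gamma\subset\R\setminus\{0\}$.

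\begin{itemize}
\item (Beurling, Landau; see \cite{KL,La}.) Let
$D^+=\lim_{R\to\infty}R^{-1}\sup_\xi\#(\Gamma\cap[\xi,\xi+R])$. Then
$\mathcal E(\Gamma)$ is a Riesz sequence in $L^2(-T/2,T/2)$ if $T>2\pi D^+$,
and is not one if $T<2\pi D^+$.
\item (Pavlov \cite{Pa}, in the form of Lyubarskii and Seip \cite{LS}.)
$\mathcal E(\Gamma)$ is a Riesz basis of $L^2(-1,1)$ if and only if the limit
$S_\Gamma(z)=\lim_{R\to\infty}\prod_{\gamma\in\Gamma,|\gamma|<R}(1-z/\gamma)$
exists, is entire of exponential type $1$, and
$|S_\Gamma|^2/\dist(\cdot,\Gamma)^2\in A_2$.
\end{itemize}

\begin{theorem}\label{obs}
Problem \eqref{adj} is observable for $T>T_*$ and is not observable for
$T<T_*$. It is observable in time $T_*$ if and only if \eqref{Mm} holds for
some integer $m\ge0$. In that case the closed span of $\mathcal E(\Lambda)$
has codimension $m+1$ in $L^2(0,T_*)$.
\end{theorem}

\begin{proof}
Proposition \ref{spectrum}.1 gives $D^+=1/\pi$ for $\Lambda$. This settles the
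case $T\ne2$.

Let $\Gamma$ be obtained by adding $d\ge0$ new nonzero real points to
$\Lambda$. By Proposition \ref{spectrum}, $S_\Gamma$ is $F$ times a polynomial
of degree $d$, it has type $1$, and
$|S_\Gamma|^2/\dist(\cdot,\Gamma)^2\asymp(1+|\xi|)^{2d}\rho$, with constants
depending on $\Gamma$. By Corollary \ref{weights},
\begin{equation}\label{basis}
\mathcal E(\Gamma)\text{ is a Riesz basis of }L^2(-1,1)
\iff d\ge1\text{ and }(M_{d-1})\text{ holds}.
\end{equation}
If \eqref{Mm} holds, we take $d=m+1$ and conclude that $\mathcal E(\Lambda)$
is a Riesz sequence whose closed span has codimension $m+1$.

For the converse we first show that this codimension is always finite. It
equals the dimension of the space of those $\Psi\in PW_1$ that vanish on
$\Lambda$. For such a $\Psi$, the quotient $\Psi/F$ is entire, hence of
exponential type by Lindel\"of's theorem. Since $\Psi'$ is bounded on $\R$, we
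have $|\Psi|\le C_\Psi D$. Proposition \ref{spectrum}.2 and \eqref{rho} then
give $|\Psi/F|\le C_\Psi(1+|\xi|)^N$ on $\R$. On the imaginary axis,
$|\Psi/F|\le e^{o(|z|)}$ by Proposition \ref{spectrum}.3.

For $\delta>0$, the Phragm\'en--Lindel\"of principle in the two upper
quadrants shows that $e^{i\delta z}(z+i)^{-N}\Psi/F$ is bounded in the upper
half-plane. It is therefore bounded by its supremum on $\R$, which does not
depend on $\delta$. Let $\delta\to0$ and argue likewise in the lower
half-plane. We find that $\Psi/F$ is a polynomial of degree at most $N$, so
the codimension is at most $N+1$.

Now suppose that $\mathcal E(\Lambda)$ is a Riesz sequence in $L^2(-1,1)$, and
let $d$ be the codimension of its closed span. The family
$\mathcal E(\R\setminus\{0\})$ is complete, so if $d>0$ one of its members
lies outside this span. Adding it, we obtain a Riesz sequence with codimension
$d-1$. After $d$ steps we reach a Riesz basis, and \eqref{basis} shows that
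$d\ge1$ and that $(M_{d-1})$ holds.
\end{proof}

\subsection{The cost of observability near the critical time}

For integers $j,n\ge0$, let $\mathcal P_j(n)\ge0$ be the least constant such
that
\begin{equation}\label{poincare}
\min_{\zeta\in\C}\ \sum_{k=0}^n4^{jk}\mu_k|\gamma_k-\zeta|^2
\le\mathcal P_j(n)\sum_{k=1}^n4^{jk}\mu_k|\gamma_k-\gamma_{k-1}|^2
\end{equation}
for all $\gamma_0,\dots,\gamma_n\in\C$.

\begin{theorem}\label{cost}
If $n\ge0$ and $2^{-n-1}<T/T_*-1\le2^{-n}$, then
\[
c_T\asymp1+\sup_{j\ge0}\mathcal P_j(n),
\]
with constants independent of $T$ and $n$.
\end{theorem}

\begin{proof}
Write $T=2(1+\delta)$, so that $2^{-n-1}<\delta\le2^{-n}$. By \eqref{trace},
duality and the Paley--Wiener theorem, $c_T\asymp\mathcal I_T$. Here
$\mathcal I_T$ is the least constant such that every finitely supported
sequence $(\alpha_\lambda)_{\lambda\in\Lambda}$ is the restriction of some
$\Psi\in PW_{1+\delta}$ with
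$\|\Psi\|^2_{L^2(\R)}\le\mathcal I_T\sum|\alpha_\lambda|^2$. Since $T\le4$, we
have $\mathcal I_T\ge c$.

If $j\ge J$, the weights $u_k=4^{jk}\mu_k$ satisfy $u_l\le C2^{l-k}u_k$ for
$l\le k$, by \eqref{mu}. Hence
\[
\sqrt{u_l}\,|\gamma_l-\gamma_n|\le
C\sum_{l<k\le n}2^{(l-k)/2}\sqrt{u_k}\,|\gamma_k-\gamma_{k-1}|,
\]
and Young's inequality gives $\mathcal P_j(n)\le C$ uniformly in $j$ and $n$.
So only the indices $j<J$ matter.

\medskip
\emph{Step 1: a multiplier.} Put $\tilde\mu_k=\mu_k$ for $k\le n$ and
$\tilde\mu_k=2^{-(2J-1)(k-n)}\mu_n$ for $k>n$. This sequence satisfies
\eqref{mu} uniformly in $n$. Let $\varkappa=\tilde\mu_k/\mu_k$ on $B_k$. Then
$\varkappa=1$ for $|\xi|<2^{n+1}$, and $\varkappa$ changes by a bounded factor
from one block to the next. Hence
\[
\varkappa(\xi')\le C(1+\delta|\xi-\xi'|)^C\varkappa(\xi)\qquad(\xi,\xi'\in\R).
\]
Let $\varphi$ be the Fourier transform of a fixed nonzero, real, even function
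in $C_c^\infty(-1,1)$, and set
\[
\Phi(z)=\delta\int_\R\varkappa(\xi)\,\varphi(\delta(z-\xi))^2d\xi .
\]
Then $\Phi$ is entire of exponential type at most $2\delta$, and
$\Phi\asymp\varkappa$ on $\R$. By Akhiezer's theorem \cite[\S7.5]{Bo}, an
entire function of exponential type at most $2\delta$ that is nonnegative and
polynomially bounded on $\R$ equals $|\chi|^2$ there, with $\chi$ entire of
exponential type at most $\delta$. Take such a $\chi$ for $\Phi$ and put
$S=F\chi$. Then $S$ has type at most $1+\delta$, and
\begin{equation}\label{S}
|S|^2\asymp2^{-k}\tilde\mu_kv_0D^2\ \text{ on }B_k,\qquad
|S'|^2\asymp2^{-k}\tilde\mu_kv_0\ \text{ on }\Lambda\cap B_k .
\end{equation}
By \eqref{rho}, \eqref{blocks} and the separation of $\Lambda$, it follows that
\begin{equation}\label{Ssums}
\int_{B_k}|S|^2\le C\tilde\mu_k,\qquad
\sum_{\lambda\in\Lambda\cap B_k}|S'(\lambda)|^{-2}\le C4^k/\tilde\mu_k .
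\end{equation}

\medskip
\emph{Step 2: the upper bound.} Given a finitely supported
$(\alpha_\lambda)$, put
\[
d_\lambda=\frac{\alpha_\lambda}{S'(\lambda)},\qquad
X_k^2=\sum_{\lambda\in\Lambda\cap B_k}|\alpha_\lambda|^2,\qquad
R_k(z)=\sum_{\lambda\in\Lambda\cap B_k}\frac{d_\lambda}{z-\lambda}.
\]
By \eqref{Ssums},
$\sum_{\Lambda\cap B_k}|d_\lambda|\le C2^k\tilde\mu_k^{-1/2}X_k$. For any
$\zeta_0,\dots,\zeta_{J-1}\in\C$, the function
\[
\Psi(z)=S(z)\Big(\sum_kR_k(z)+\sum_{j<J}\zeta_jz^j\Big)
\]
is entire of type at most $1+\delta$, and $\Psi(\lambda)=\alpha_\lambda$ on
$\Lambda$. We estimate $SR_k$ on $B_l$ in three cases.

Let $|k-l|\le1$. Fix a nonnegative $\psi_0\in C_c^\infty(-1,1)$ of integral
$1$ whose translates by $\Lambda$ have disjoint supports, and put
$\psi=\sum_{\Lambda\cap B_k}d_\lambda\psi_0(\cdot-\lambda)$. Let $\mathcal H$
be convolution with ${\rm p.v.}\,1/\xi$. The function $\mathcal H\psi_0$ is
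bounded and equals $1/\xi+O(\xi^{-2})$ at infinity. Therefore
\[
D\,|R_k|\le C|\mathcal H\psi|
+C\sum_{\Lambda\cap B_k}\frac{|d_\lambda|}{1+|\xi-\lambda|^2}
\le C\big(|\mathcal H\psi|+\mathcal M\psi\big).
\]
Since $v_0\in A_2$, the operators $\mathcal H$ and $\mathcal M$ are bounded on
$L^2(v_0\,d\xi)$; see \cite{HMW} and \cite[Chapter VI]{Ga}. So
$\int v_0D^2|R_k|^2\le C\sum_{\Lambda\cap B_k}|d_\lambda|^2v_0(\lambda)$, and
\eqref{S} gives $\|SR_k\|_{L^2(B_l)}\le CX_k$.

Let $k\le l-2$. Then $|\xi-\lambda|\ge2^{l-1}$ for $\xi\in B_l$ and
$\lambda\in B_k$, so
\[
\|SR_k\|_{L^2(B_l)}\le C2^{k-l}(\tilde\mu_l/\tilde\mu_k)^{1/2}X_k
\le C2^{k-l}X_k .
\]

Let $k\ge l+2$. Put $m_{j,k}=\sum_{\Lambda\cap B_k}d_\lambda\lambda^{-j-1}$,
so that $4^{jk}\tilde\mu_k|m_{j,k}|^2\le CX_k^2$. From the identity
\[
\frac1{\xi-\lambda}+\sum_{j<J}\frac{\xi^j}{\lambda^{j+1}}
=\frac{\xi^J}{\lambda^J(\xi-\lambda)}
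\]
we obtain
\[
\Big\|S\Big(R_k+\sum_{j<J}m_{j,k}\xi^j\Big)\Big\|_{L^2(B_l)}
\le C2^{J(l-k)}(\tilde\mu_l/\tilde\mu_k)^{1/2}X_k\le C2^{(l-k)/2}X_k .
\]

Set $\gamma_{j,l}=\sum_{k\ge l+2}m_{j,k}$ and
$t_{j,l}=2^{jl}\tilde\mu_l^{1/2}|\gamma_{j,l}-\zeta_j|$. The three estimates,
\eqref{Ssums} and Young's inequality give
\[
\|\Psi\|_{L^2(\R)}^2\le C\sum_kX_k^2+C\sum_{j<J}\sum_{l\ge0}t_{j,l}^2 .
\]
For $l\ge1$ we have $\gamma_{j,l}-\gamma_{j,l-1}=-m_{j,l+1}$, and hence
$4^{jl}\tilde\mu_l|\gamma_{j,l}-\gamma_{j,l-1}|^2\le CX_{l+1}^2$. Choose
$\zeta_j$ to be the minimizer in \eqref{poincare} for the sequence
$(\gamma_{j,l})_{l\le n}$. Then
$\sum_{l\le n}t_{j,l}^2\le C\mathcal P_j(n)\sum_kX_k^2$.

For $l>n$ and $j<J$ we have
$4^{jl}\tilde\mu_l\le\frac124^{j(l-1)}\tilde\mu_{l-1}$, so
$t_{j,l}\le2^{-1/2}t_{j,l-1}+CX_{l+1}$. Thus
$\sum_{l>n}t_{j,l}^2\le Ct_{j,n}^2+C\sum_kX_k^2$. We conclude that
$\Psi\in PW_{1+\delta}$ and that
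$\mathcal I_T\le C(1+\max_{j<J}\mathcal P_j(n))$.

\medskip
\emph{Step 3: contours on which $F$ is large.} We claim that for every
$k\ge0$ there is $\xi_k\in(2^k,\frac322^k)\setminus\Lambda$ such that
\begin{equation}\label{contour}
|F(z)|^2\asymp\rho_ke^{2|\im z|}\qquad\text{on }\mathcal C_k,
\end{equation}
where $\mathcal C_k$ is the boundary of the square with vertices
$\pm\xi_k\pm i\xi_k$.

The function $F$ has exponential type, is polynomially bounded on $\R$, has
only real zeros, and satisfies $\log|F(iy)|\sim|y|$. By Nevanlinna's formula
\cite[\S6.5]{Bo}, $\log(|F(z)|^2/\rho_k)-2|\im z|$ is, in each half-plane, the
Poisson integral of the even function $\Omega=\log(|F|^2/\rho_k)$. On $B_l$,
\[
\Omega=\log v_0+2\log D+\log(\rho_l/\rho_k)+O(1).
\]
As $|\log v_0|\le v_0+1/v_0$, we get from \eqref{blocks} and \eqref{muw} that
$\int_{B_l}|\Omega|\le C2^l(1+|l-k|)$.

Let $\Omega_1$ be the restriction of $\Omega$ to $\{|\xi|<2^{k+3}\}$. Then
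$\|\Omega_1\|_{L^1}\le C2^k$, and the Poisson integral of $|\Omega-\Omega_1|$
is at most $C$ for $|z|\le2^{k+2}$. By the weak $L^1$ inequality for
$\mathcal M$, we can choose $\xi_k$ with $\mathcal M\Omega_1(\xi_k)\le C$. The
Poisson integral of $|\Omega_1|$ is at most $\mathcal M\Omega_1(\xi_k)$ on the
vertical sides of $\mathcal C_k$, and at most $\|\Omega_1\|_{L^1}/\xi_k$ on
the horizontal ones. This proves \eqref{contour}.

\medskip
\emph{Step 4: the lower bound.} Fix $j<J$ and put $u_k=4^{jk}\mu_k$. For
$\Psi\in PW_{1+\delta}$ let
\[
\gamma_k^*=\frac1{2\pi i}\int_{\mathcal C_k}\frac{\Psi(z)}{z^{j+1}F(z)}\,dz .
\]
By \eqref{contour} and Cauchy--Schwarz,
$u_k|\gamma_k^*|^2\le C\int_{\mathcal C_k}|\Psi|^2e^{-2|\im z|}|dz|$. The
functions $e^{\pm i(1+\delta)z}\Psi$ belong to the Hardy spaces $H^2$ of the
upper and lower half-planes, respectively. Since $\xi_{k+1}\ge\frac43\xi_k$,
arc length on $\bigcup_k\mathcal C_k$ is a Carleson measure in each
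half-plane. Moreover $\delta|\im z|\le2$ on $\mathcal C_k$ for $k\le n$.
Carleson's embedding theorem \cite[Chapter II]{Ga} therefore gives
\begin{equation}\label{carleson}
\sum_{k\le n}u_k|\gamma_k^*|^2\le C\|\Psi\|_{L^2(\R)}^2 .
\end{equation}
On the other hand, by the residue theorem,
\begin{equation}\label{residue}
\gamma_k^*-\gamma_{k-1}^*=
\sum_{\lambda\in\Lambda,\ \xi_{k-1}<|\lambda|<\xi_k}
\frac{\Psi(\lambda)}{\lambda^{j+1}F'(\lambda)} .
\end{equation}

There is $k_0$ such that, for $k>k_0$, the set
$\Lambda_k=\Lambda\cap[\frac342^k,2^k]\subset(\xi_{k-1},\xi_k)$ has at least
$c2^k$ points. By Proposition \ref{spectrum}.2, \eqref{rho} and
\eqref{blocks}, $\sum_{\Lambda_k}|F'(\lambda)|^2\le C\mu_k$. Cauchy--Schwarz
then gives $\sum_{\Lambda_k}|\lambda^{j+1}F'(\lambda)|^{-2}\ge c/u_k$.

We may assume $n>k_0$, since otherwise $\mathcal P_j(n)\le C$. Let
$\gamma_0,\dots,\gamma_n$ be given, and put
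$\mathcal D=\sum_{k=1}^nu_k|\gamma_k-\gamma_{k-1}|^2$. By the last inequality,
there is a sequence $(\alpha_\lambda)$ supported in
$\bigcup_{k_0<k\le n}\Lambda_k$ such that
\[
\sum_{\lambda\in\Lambda_k}\frac{\alpha_\lambda}{\lambda^{j+1}F'(\lambda)}
=\gamma_k-\gamma_{k-1}\quad(k_0<k\le n),\qquad
\sum_\lambda|\alpha_\lambda|^2\le C\mathcal D .
\]
Let $\Psi\in PW_{1+\delta}$ interpolate it with
$\|\Psi\|^2_{L^2(\R)}\le C\mathcal I_T\mathcal D$. By \eqref{residue}, there is
$\zeta$ with $\gamma_k^*=\gamma_k-\zeta$ for $k_0\le k\le n$. So
\eqref{carleson} yields
$\sum_{k=k_0}^nu_k|\gamma_k-\zeta|^2\le C\mathcal I_T\mathcal D$. The terms
with $k<k_0$ are bounded by $Cu_{k_0}|\gamma_{k_0}-\zeta|^2+C\mathcal D$. Hence
$\mathcal P_j(n)\le C(1+\mathcal I_T)\le C\mathcal I_T$.
\end{proof}

\section{Null controllability}\label{s4}

We now drop the normalization $T_*=2$. Solutions of \eqref{wave} are
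understood by transposition, as in \cite{BFM,Li}.

\begin{definition}
Let $(u_0,u_1)\in H\times V'$ and $f\in L^2(0,T)$. A \emph{solution} of
\eqref{wave} is a function $u\in C([0,T];H)\cap C^1([0,T];V')$ such that
\begin{equation}\label{transp}
\langle u_t(t),y(t)\rangle-\langle u(t),y_t(t)\rangle
=\langle u_1,y(0)\rangle-\langle u_0,y_t(0)\rangle
-\eta(1)\int_0^tf(t')y_x(t',1)\,dt'
\end{equation}
for all $t\in[0,T]$ and all mild solutions $y$ of \eqref{adj}. The brackets
denote the bilinear pairing that extends $\int_0^1uy\,dx/\sigma$. Problem
\eqref{wave} is \emph{null controllable in time $T$} if every $(u_0,u_1)$
admits a \emph{null control}, that is, an $f$ for which $u(T)=u_t(T)=0$.
\end{definition}

Existence and uniqueness of the solution follow in the standard way \cite{Li}
from the direct inequality stated after \eqref{trace}.

\begin{theorem}\label{main}
Assume Hypothesis \ref{H}, and let $T_*=2\int_0^1a^{-1/2}dx$.
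\begin{enumerate}
\item Problem \eqref{wave} is null controllable in time $T$ if and only if
either $T>T_*$, or $T=T_*$ and \eqref{Mm} holds for some integer $m\ge0$.
\item If \eqref{Mm} holds, the null controls in time $T_*$ of any given datum
form an affine space of dimension $m+1$. In particular, $m$ is unique.
\item If $n\ge0$ and $2^{-n-1}<T/T_*-1\le2^{-n}$, then the null control
$f_{\min}$ of minimal norm satisfies
\[
\sup_{\|(u_0,u_1)\|_{H\times V'}=1}\|f_{\min}\|_{L^2(0,T)}^2
\asymp c_T\asymp1+\sup_{j\ge0}\mathcal P_j(n),
\]
where $\mathcal P_j(n)$ is defined by \eqref{poincare}.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\mathcal L(y)=\langle u_1,y(0)\rangle-\langle u_0,y_t(0)\rangle$. The map
$(u_0,u_1)\mapsto\mathcal L$ is an isometry of $H\times V'$ onto the dual of
the space of mild solutions, normed by $(2E_y)^{1/2}$. By \eqref{transp}, $f$
is a null control if and only if
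\begin{equation}\label{moment}
\eta(1)\int_0^Tf(t)y_x(t,1)\,dt=\mathcal L(y)\qquad\text{for all }y .
\end{equation}

If $c_T<\infty$, then $y_x(\cdot,1)\mapsto\mathcal L(y)$ is a well defined
functional of norm at most $\sqrt{2c_T}\,\|\mathcal L\|$ on a subspace of
$L^2(0,T)$. The Riesz theorem gives a solution of \eqref{moment} with
$\eta(1)^2\|f\|^2\le2c_T\|\mathcal L\|^2$.

Conversely, suppose that \eqref{moment} is solvable for every $\mathcal L$.
The linear map $\mathcal L\mapsto f_{\min}$ has a closed graph, hence a finite
norm $\mathcal N$. Taking the supremum over $\|\mathcal L\|=1$ in
\eqref{moment}, we get $2c_T\le\eta(1)^2\mathcal N^2$.

Thus null controllability is equivalent to observability, and
$\eta(1)^2\mathcal N^2=2c_T$. Items 1 and 3 follow from Theorems \ref{obs} and
\ref{cost}. By \eqref{trace}, the solutions of \eqref{moment} form a coset of
the annihilator of $\mathcal E(\Lambda)$, so item 2 also follows from Theorem
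\ref{obs}.
\end{proof}

When $b/a\in L^1(0,1)$ we have $\eta\asymp1$. Then neither the set of
controllability times nor the order of the cost as $T\downarrow T_*$ depends
on the drift. We now make the theorem explicit in two cases.

\begin{corollary}
Let $a$ be (WD), and let $b/a\in L^1(0,1)$ or $b=a'$. Then \eqref{wave} is
null controllable in time $T$ if and only if $T\ge T_*$.
\end{corollary}

\begin{proof}
By Remark \ref{examples} we can take $\kappa_2<1$, so
$\int_0^xdy/\sigma\le Cx/\sigma(x)$. Together with \eqref{basic}, this gives
$(M_0)$.
\end{proof}

\begin{corollary}
Let $a=x^K$ with $K<2$, and let $b/a-\kappa/x\in L^1(0,1)$ for some
$\kappa<1$. Put $\nu=(1-\kappa)/(2-K)$. Then \eqref{wave} is null controllable
in time $T_*=4/(2-K)$ if and only if $\nu$ is not an integer. If $\nu$ is an
integer, then
\[
c_T\asymp\log^2(T-T_*)\qquad\text{as }T\downarrow T_* .
\]
\end{corollary}

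\begin{proof}
Hypothesis \ref{H} holds with $\kappa_1=\kappa$ and $\kappa_2=K-\kappa$. We
have $h\asymp x^{1-\kappa}\asymp\tau^{2\nu}$, so $\mu_k\asymp4^{-\nu k}$. By
Corollary \ref{weights}, \eqref{Mm} is equivalent to $|2m+1-2\nu|<1$, that is,
to $m<\nu<m+1$.

For $j\ne\nu$ the weights in \eqref{poincare} are comparable to a geometric
sequence with ratio different from $1$. Taking $\zeta=\gamma_0$ if $j<\nu$ and
$\zeta=\gamma_n$ if $j>\nu$, we get $\mathcal P_j(n)\le C$, as at the start of
the proof of Theorem \ref{cost}. For $j=\nu$ the weights are comparable to
$1$, and the Poincar\'e constant of a path with $n$ edges is of order $n^2$.
\end{proof}

For instance, $u_{tt}=xu_{xx}+bu_x$ with $b/x\in L^1(0,1)$ is null
controllable exactly for $T>4$, whereas $u_{tt}=x^{4/3}u_{xx}$ is null
controllable exactly for $T\ge6$.

Finally, since the drift need not be small, it can absorb a potential through
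the usual ground state substitution.

\begin{corollary}\label{potential}
Assume Hypothesis \ref{H}. Let $\mathcal V$ be a real function such that
$x\mathcal V/a\in L^1(0,1)$ and the form
$\mathfrak q(u)=\|u\|_V^2-\int_0^1\mathcal V|u|^2dx/\sigma$ is coercive on
$V$. Then Theorem \ref{main} holds for the equation
$u_{tt}-au_{xx}-bu_x-\mathcal Vu=0$, with the same $T_*$, \eqref{Mm} and
$\mathcal P_j(n)$.
\end{corollary}

\begin{proof}
By \eqref{basic}, $h\mathcal V/\sigma\in L^1(0,1)$, so $\mathfrak q$ is
bounded on $V$. Choose $x_0$ with $\int_0^{x_0}h|\mathcal V|/\sigma\le\frac13$.
By contraction, the equation
\[
\psi_1(x)=1+\int_0^{x_0}\min\{h(x),h(y)\}\,
\frac{\mathcal V(y)\psi_1(y)}{\sigma(y)}\,dy
\]
has a solution in $C[0,x_0]$ with $|\psi_1-1|\le\frac12$. It satisfies
$\eta\psi_1'=\int_x^{x_0}\mathcal V\psi_1/\sigma$. Hence
$\sigma(\eta\psi_1')'+\mathcal V\psi_1=0$, the derivative $\psi_1'$ is
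integrable, and $h\eta\psi_1'$ is bounded. A second solution is
$\psi_2=\psi_1\int_0^x(\eta\psi_1^2)^{-1}$, and $\eta\psi_2'$ is bounded.
Continue both solutions to $(0,1]$.

If $\psi_2$ vanished at some $x_1\in(0,1]$, then $\psi_2\mathbf 1_{(0,x_1)}$
would be a nonzero element of $V$ on which $\mathfrak q$ vanishes. So
$\psi_2>0$ on $(0,1]$, and $\psi=\psi_1+R\psi_2$ is positive on $[0,1]$ for
large $R$. Normalize it so that $\psi(1)=1$.

We have $h\eta|\psi'|\le C$. By Hardy's inequality
$\int_0^1|v|^2(\eta h^2)^{-1}dx\le4\|v\|_V^2$, multiplication by $\psi$ is an
isomorphism of $V$, and hence also of $V'$; it is clearly one of $H$. Moreover
$\mathfrak q(\psi v)=\int_0^1\eta\psi^2|v'|^2dx$, first for $v$ with compact
support and then by density. Thus $u=\psi v$ turns the problem into
\eqref{wave} for $v$, with the same control and with drift $b+2a\psi'/\psi$.
Since $\psi'/\psi\in L^1(0,1)$, Hypothesis \ref{H} still holds, and $\eta$ and
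$\sigma$ are replaced by comparable functions.
\end{proof}

\begin{remark}
In \cite{FMS} the potential is $\mathcal V=\lambda/d$. There $a$ and $d$ are
degenerate with exponents satisfying $K_a+2K_d\le2$, and $\lambda$ lies below
the Hardy--Poincar\'e threshold, which makes $\mathfrak q$ coercive. Since
$x/(ad)\le Cx^{1-K_a-K_d}$ is integrable, Corollary \ref{potential} applies.
\end{remark}

\end{document}
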